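# Baryon-Pion Scattering in the $1/N_c$ Expansion: Cancellations to All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-$N_c$ cancellations in baryon-pion amplitudes are proved for any number of pions, any number of loops and any order in the baryon mass splittings. An $n$-pion amplitude is at most ${\cal O}(N_c^{1-n/2-\ell})$, where $\ell$ counts the loops made of meson lines alone. For low-spin baryons in the flavor symmetry limit, the leading $L$-loop amplitude needs at most $n+L-1$ insertions of the mass splitting. The order $N_c^{1-n/2}$ and this number of insertions are attained for every $n\ge2$ and every $L$. In particular, $L$-loop amplitudes are not in general suppressed by $1/N_c^L$.

## I. Introduction

A large-$N_c$ baryon couples to a pion with strength $\sqrt{N_c}$, yet its amplitude to interact with $n$ pions is at most ${\cal O}(N_c^{1-n/2})$ [1]. These statements are compatible because the lowest baryons form a spin-flavor tower, and diagrams with different intermediate states cancel [2–4].

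Lam and Liu [5] established the cancellations for tree diagrams with any number of pions in the degeneracy limit. Flores-Mendieta, Hofmann and Jenkins [6] obtained the tree-level consistency conditions to all orders in the mass splittings. They also found that only finitely many of these orders contribute to the leading amplitude for spins $J\sim{\cal O}(1)$. The two-pion tree amplitude has since been evaluated in detail [7].

Lam and Liu left the corresponding problem for loops open, noting that renormalization takes part in the cancellations. Keaton [8] treated the one-pion vertex at two loops in the degeneracy limit, and there are one-loop analyses that include mass splittings [9,10]. Arnold and Mattis, and Dorey, Hughes and Mattis [11], identified the dominant graphs as those which become meson trees when the baryon line is removed, and summed them semiclassically. We know of no proof of the cancellations for arbitrary loop order and multiplicity. It is often stated that $L$ loops cost a factor $1/N_c^L$ [6,9].

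In this paper we give such a proof. The tree-level commutator conditions turn out to be sufficient at every loop order, for any number of flavors, for the entire tower, and with flavor symmetry breaking. We also find the exact order in the mass splittings needed at each loop order, and show that the $1/N_c^L$ rule fails for every $n\ge2$. The proof uses a dressing transformation of a familiar kind [12]. It is related in spirit to linked-cluster theorems for effective Hamiltonians and to the exponentiation of Wilson lines [13], but assumes none of these results.

Section II specifies the operators and interactions. Section III defines the renormalized amplitudes and treats the baryon masses, two-pion scattering and the general process in turn. Section IV contains our conclusions. The algebraic construction used throughout is given in the Appendix.

## II. Baryon Operators and the $1/N_c$ Chiral Hamiltonian

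We write $N$ for $N_c$. The baryon tower is the symmetric $N$-quark representation of $SU(2N_F)$, with one-body generators

$$
J^i=q^\dagger\frac{\sigma^i}{2}q,\qquad T^a=q^\dagger\frac{\lambda^a}{2}q,\qquad G^{ia}=q^\dagger\frac{\sigma^i\lambda^a}{4}q . \tag{1}
$$

Let ${\cal B}$ be the algebra of polynomials in $1/N$, $J^i/N$, $T^a/N$ and $G^{ia}/N$, with coefficients independent of $N$. The generators have norm ${\cal O}(N)$ and close under commutation. Hence

$$
\|B\|={\cal O}(1)\ \text{ for each }B\in{\cal B},\qquad [{\cal B},{\cal B}]\subset\frac1N\,{\cal B}. \tag{2}
$$

Every term in the $1/N$ expansions of the mass operator ${\cal M}$, the axial current $A^{ia}$ and the scalar density ${\cal H}^a$ belongs to $N{\cal B}$ [4]. For example,

$$
{\cal M}_{\rm hyperfine}=\frac{m_2}{N}J^2+\frac{m_4}{N^3}J^4+\cdots,\qquad A^{ia}=a_1G^{ia}+\cdots .
$$

Any further bounded $N$ dependence of the coefficients factors out of each diagram.

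Our general bound uses only Eq. (2). Suppose, without reference to quarks, that ${\cal M}$, $A^{ia}$, $T^a$, ${\cal H}^a$ and all their multiple commutators have norm ${\cal O}(N)$. These are consistency conditions of the type derived in Ref. [6]. Divide each of these operators by $N$ and adjoin $1/N$. The algebra so generated again satisfies Eq. (2), and can serve as ${\cal B}$.

The baryon is static and the mesons are massive. The interaction Hamiltonian is a sum of vertices

$$
N^{1-m/2}\,B\times(\text{monomial of degree }m\text{ in meson fields and canonical momenta}),\qquad B\in{\cal B}, \tag{3}
$$

with arbitrary spatial derivatives. Mass splittings are vertices with $m=0$. Purely mesonic vertices have $B=1$ and $m\ge2$. Counterterms of the form (3) are allowed.

The $1/N$ chiral Lagrangian [14] belongs to this class. Since $f\propto\sqrt N$, it equals $N$ times a function of elements of ${\cal B}$ and of $\pi/\sqrt N$. The Legendre transformation preserves this form for any operator ordering. We regulate the spatial momentum integrals in a way that does not depend on $N$.

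## III. Baryon-Pion Amplitudes with Loops

Erase the baryon propagators from a diagram, keeping all its vertices. We call the result the meson graph $\Gamma$. If it has $n_V$ vertices, $n_I$ internal lines and $c$ connected components, it has

$$
\ell=n_I-n_V+c
$$

loops. A mass insertion is a component by itself. Vacuum bubbles are dropped and external pion legs are amputated, so every component touches the baryon line.

Let ${\cal A}_\Gamma$ be the sum of all terms in the on-shell $n$-pion amplitude with meson graph $\Gamma$. It includes all orderings along the baryon line, together with mass and wavefunction renormalization. A product of diagrams is assigned the disjoint union of their meson graphs. The vertices supply a factor

$$
\prod_vN^{1-m_v/2}=N^{n_V-n_I-n/2}=N^{c-\ell-n/2}. \tag{4}
$$

Our main result is that $c-1$ of these powers always cancel:

$$
\boxed{\ {\cal A}_\Gamma\in N^{1-n/2-\ell}\,{\cal B}\ } \tag{5}
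$$

By Eq. (2), this bounds the amplitude uniformly over the tower.

We first define ${\cal A}_\Gamma$ precisely. Pions $1,\dots,n-1$ carry real incoming energies of order unity, and energy conservation fixes the energy of pion $n$. We assume that no nonempty subset of the first $n-1$ energies sums to zero. This is automatic for $B+\pi\to B'+(n-1)\pi$ if pion $n$ is the incoming one.

Fix the spatial momenta and flavor labels of all lines. Give each internal line $e$ its own oscillator, with

$$
H_0=\sum_eE_e\,a_e^\dagger a_e,\qquad E_e=\sqrt{{\bf q}_e^2+m_e^2}-i\eta,\qquad \eta>0 .
$$

Label the vertices $0,\dots,p$, with pion $n$ attached to vertex $0$. After the factor (4) is removed, vertex $v$ is an operator $V_v$. It is the product of some $B_v\in{\cal B}$ with one linear combination of $a_e$ and $a_e^\dagger$ for each end of an internal line at $v$. Each oscillator appears exactly twice, so Wick contraction of all the vertices produces $\Gamma$ and no other graph.

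Introduce commuting parameters $\lambda_v$ with $\lambda_v^2=0$, and put

$$
H=H_0+V,\qquad V=\sum_{v=1}^p\lambda_vV_v .
$$

For $S\subset\{1,\dots,p\}$, let $\lambda_S=\prod_{v\in S}\lambda_v$, and let $\omega_S$ be the external energy entering the vertices in $S$. Call $S$ *open* if it carries an external pion, and *closed* otherwise. Then $\omega_S\neq0$ exactly when $S$ is open. The rule $\Omega\lambda_S=\omega_S\lambda_S$ defines a derivation $\Omega$, which plays the role of $i\partial_t$.

The sums over time orderings before and after vertex $0$ are the iterative solutions of

$$
(E+\Omega-H)F(E)=|0\rangle,\qquad F'(E')(E'-H)-\Omega F'(E')=\langle0| . \tag{6}
$$

Here $|0\rangle$ is the meson vacuum, and $E$ and $E'$ are the residual energies of the initial and final baryon. The baryon propagator is $\langle0|F_{\rm cl}$, where the subscript means that only closed sets are kept.

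Write $\oint$ for $(2\pi i)^{-1}$ times the integral over a small circle about zero energy. Since the splittings are treated as vertices, this circle collects the poles of the whole tower. The wavefunction factor, the renormalized mass operator and the reduction formula are

$$
Z=\oint\langle0|F_{\rm cl},\qquad {\cal M}_{\rm eff}=Z^{-1/2}\Big(\oint E\,\langle0|F_{\rm cl}\Big)Z^{-1/2},
$$

$$
{\cal T}(X)=Z^{-1/2}\Big(\oint F'\Big)X\Big(\oint F\Big)Z^{-1/2}. \tag{7}
$$

Up to a symmetry factor, the integrand of $-{\cal A}_\Gamma$ is the factor (4) times the coefficient of $\lambda_1\cdots\lambda_p$ in ${\cal T}(V_0)$. Physical amplitudes are matrix elements between eigenstates of ${\cal M}_{\rm eff}$. They do not depend on our choice of $|0\rangle$ as the interpolating state. At tree level $Z=1$, and Eq. (7) gives the expansion in mass splittings of Ref. [6].

The cancellations follow from a representation of Eq. (7) by commutators. For each nonempty $S$, let $\mathfrak g_S$ be a linear space spanned by products of a baryon operator and a normal-ordered monomial in the oscillators. Suppose that

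$$
V_v\in\mathfrak g_{\{v\}},\qquad[\mathfrak g_S,\mathfrak g_{S'}]\subset\mathfrak g_{S\cup S'}\quad\text{for disjoint }S,S' . \tag{8}
$$

Then $\mathfrak g=\bigoplus_S\lambda_S\mathfrak g_S$ is a Lie algebra. We prove in the Appendix that ${\cal M}_{\rm eff}\in\mathfrak g$, and that there is a $U\in\exp\mathfrak g$ for which

$$
{\cal T}(X)=\langle0|U^{-1}XU|0\rangle\quad\text{for every }X, \tag{9}
$$

$$
U^{-1}HU-U^{-1}(\Omega U)=H_0+{\cal M}_{\rm eff}+Q,\qquad Q|0\rangle=0=\langle0|Q . \tag{10}
$$

The proof holds for any finite set of oscillators and any vertices that satisfy Eq. (8).

### A. $B\to B'$

We start with masses and currents, for which a simple choice of $\mathfrak g$ is enough. Take the full Hamiltonian with finitely many meson modes. To work to order $K$ in perturbation theory, include $K$ copies of the interaction, each with its own $\lambda_v$.

Let ${\cal C}$ be the algebra generated by ${\cal B}$, $a_e/\sqrt N$ and $a_e^\dagger/\sqrt N$. Then $[{\cal C},{\cal C}]\subset{\cal C}/N$, and every vertex (3) lies in $N{\cal C}$. The choice $\mathfrak g_S=N{\cal C}$ therefore satisfies Eq. (8). Conjugation by $U$ preserves ${\cal C}$, so at every order

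$$
{\cal M}_{\rm eff}\in N{\cal B},\qquad{\cal T}(X)\in{\cal B}\quad\text{for }X\in{\cal C}. \tag{11}
$$

Thus the operator expansions of the mass and of the currents keep their form to all loop orders.

In the flavor symmetry limit, ${\cal M}_{\rm eff}$ is a spin-flavor singlet. By the operator reduction rules [4], each order is then $N$ times a polynomial in $1/N$ and $J^2/N^2$. The splittings at the bottom of the tower remain ${\cal O}(1/N)$.

### B. $B+\pi\to B'+\pi$

We next compute a leading amplitude to all loop orders. Take two flavors, with isospin generators $I^a$, and the interaction

$$
\frac{m_2}{N}J^2+\frac{g}{\sqrt N}\,G^{ia}\phi^{ia},\qquad\phi^{ia}=\nabla^i\pi^a(0),\qquad g=\frac{a_1\sqrt N}{f}. \tag{12}
$$

Every graph has $\ell=0$, and each loop brings a factor $g^2$.

Write $\phi^{ia}=\sum_\nu c_\nu(a^{ia}_\nu+a^{ia\dagger}_\nu)$ and define

$$
D(\omega)=\sum_\nu\frac{2E_\nu c_\nu^2}{E_\nu^2-\omega^2}\ \longrightarrow\ \int^\Lambda\!\frac{d^3q}{(2\pi)^3}\,\frac{{\bf q}^2/3}{{\bf q}^2+m_\pi^2-\omega^2-i0}. \tag{13}
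$$

An $L$-loop term is a polynomial of degree $L$ in the weights $c_\nu^2$. Identities proved for all finite sets of modes therefore hold for the integral.

The external pions add $h_{\rm ext}^{ia}G^{ia}$ to $H$, where $h_{\rm ext}=\sum_{\alpha<n}\lambda_\alpha h_\alpha$ and $h_\alpha^{ia}=\pm i{\bf k}^i_\alpha\delta^{aa_\alpha}$. The amplitude is $-(g/\sqrt N)^n$ times the coefficient of $\lambda_1\cdots\lambda_{n-1}$ in ${\cal T}(h_n^{ia}G^{ia})$.

For $B\in{\cal B}$, let $\chi(B)$ be the $N\to\infty$ limit of its expectation value in the state with every quark in $(u\!\downarrow-\,d\!\uparrow)/\sqrt2$. One-body operators divided by $N$ have vanishing variance in this limit. Hence $\chi$ is multiplicative, with

$$
\chi(J^i/N)=\chi(I^a/N)=0,\qquad\chi(G^{ia}/N)=\gamma\delta^{ia},\qquad\gamma=-\tfrac14 .
$$

Rotating this state turns $\chi(B)$ into a function on $SU(2)$. We use the equivalence of the quark and Skyrme representations [3,15]: between states of fixed spin, $B$ converges as $N\to\infty$ to multiplication by this function on $L^2(SU(2))$. In particular, $\chi(B)\ne0$ implies that some such matrix element has a nonzero limit.

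Put $x(X)=\chi({\cal T}(X))$ for $X\in{\cal C}$. By Eq. (9), $x$ is multiplicative, because each contraction between $U^{-1}XU$ and $U^{-1}YU$ costs $1/N$. Commuting Eq. (10) with $U^{-1}XU$ and taking the vacuum expectation value gives

$$
\Omega{\cal T}(X)+[{\cal T}(X),{\cal M}_{\rm eff}]={\cal T}([X,H]).
$$

By Sec. III A, every term in the commutator with ${\cal M}_{\rm eff}$ contains a factor $J^i/N$, so $\chi$ annihilates it. Thus $\Omega x(X)=x([X,H])$.

For the oscillators this equation gives $x(\phi/\sqrt N)=-gD(\Omega)y$, where $y=x(G/N)$. Let $s=x(J/N)$ and $\iota=x(I/N)$, and let a dot denote $-i\Omega$. The $SU(4)$ commutation relations give

$$
\begin{aligned}
\dot s^i&=\epsilon^{ijk}h^{ja}y^{ka},\qquad \dot\iota^a=\epsilon^{abc}h^{ib}y^{ic},\qquad h=h_{\rm ext}-g^2D(\Omega)y,\\
\dot y^{ia}&=2m_2\,\epsilon^{ijk}s^jy^{ka}+\tfrac14\left(\epsilon^{ijk}h^{ja}s^k+\epsilon^{abc}h^{ib}\iota^c\right).
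\end{aligned}\tag{14}
$$

Without external pions, invariance under $J+I$ forces $s=\iota=0$ and $y^{ia}\propto\delta^{ia}$. The identity $G^{ia}G^{ia}=\frac3{16}N(N+4)-\frac14(J^2+I^2)$ then fixes $y^{ia}=\gamma\delta^{ia}$ to all orders. So the axial current has no loop correction at leading order in this model, in agreement with Refs. [8,9]. All remaining coefficients follow uniquely by iterating Eq. (14), since $\omega_S\neq0$ for open $S$.

To first order in $h_{\rm ext}$, with energy $\omega$, Eq. (14) is solved by $\delta y^{ia}=\gamma\epsilon^{ija}\theta^j$ and $\iota=-s$, where

$$
\dot\theta^i=b\,s^i,\qquad \dot s^i=\gamma\epsilon^{ijk}h_{\rm ext}^{jk}+\frac{g^2}{8}\big[D(\omega)-D(0)\big]\theta^i,\qquad b=2m_2+\tfrac12g^2D(0).
$$

Eliminating $s$ and $\theta$ gives the leading amplitude for $J\sim{\cal O}(1)$:

$$
{\cal A}(B+\pi^a\to B'+\pi^b)\simeq-\frac{g^2}{N^2}\,{\bf k}^i{\bf k}'^j\,\frac{\delta^{ij}G^{ka}G^{kb}-G^{ib}G^{ja}}{\omega^2/b+\frac{g^2}{8}\,[D(\omega)-D(0)]}. \tag{15}
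$$

Amplitudes of this form are familiar from strong coupling theory [16] and semiclassical summations [11]. Here Eq. (15) follows from the renormalized diagrams, order by order.

The term of order $g^2$ is the two-flavor tree amplitude of Ref. [6]. The $L$-loop term is also ${\cal O}(1)$. Its highest power of $m_2$ equals the tree amplitude times

$$
\left(-\frac{m_2g^2\,[D(\omega)-D(0)]}{4\omega^2}\right)^L .
$$

Above threshold ${\rm Im}\,D=|{\bf k}|^3/12\pi$, so these terms cannot be absorbed into the couplings. Unitarity points the same way: an ${\cal O}(1)$ tree amplitude requires an ${\cal O}(1)$ imaginary part at one loop.

### C. $B+\pi\to B'+(n-1)\pi$

We now prove Eq. (5) for all interactions (3), using one oscillator per line of $\Gamma$. For a nonempty set $S\subset\{0,\dots,p\}$, let $c(S)$ be the number of components of $\Gamma$ that meet $S$. Let ${\cal W}_S$ be the algebra of polynomials, with $N$-independent coefficients, in the oscillators of those components. Take

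$$
\mathfrak g_S=N^{1-c(S)}\,{\cal B}\otimes{\cal W}_S . \tag{16}
$$

Clearly $V_v\in\mathfrak g_{\{v\}}$. For disjoint $S$ and $S'$, a product of elements of $\mathfrak g_S$ and $\mathfrak g_{S'}$ carries the factor $N^{2-c(S)-c(S')}$. There are two cases.

1. Some component meets both sets. Then $c(S\cup S')\le c(S)+c(S')-1$, and the product already lies in $\mathfrak g_{S\cup S'}$.
2. No component meets both sets. Then $c(S\cup S')=c(S)+c(S')$, and the oscillator factors commute. In $[Bw,B'w']=[B,B']ww'$, Eq. (2) supplies the one missing power of $1/N$.

Thus Eq. (8) holds, with vertex $0$ included.

Since $U\in\exp\mathfrak g$, the operator $U^{-1}\lambda_0V_0U$ is a sum of nested commutators of elements of $\mathfrak g$, and so lies in $\mathfrak g$. Its coefficient of $\lambda_0\cdots\lambda_p$ has vacuum expectation value in $N^{1-c}{\cal B}$. Multiplying by the factor (4) proves Eq. (5) for the integrand.

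The integrand has the form $\sum_\sigma f_\sigma B_{\sigma(0)}\cdots B_{\sigma(p)}$, where $\sigma$ runs over orderings and the scalars $f_\sigma$ do not depend on $N$. The vectors $(f_\sigma)$ for which this sum lies in $N^{1-c}{\cal B}$ form a linear subspace of a finite-dimensional space. That subspace is preserved by the momentum integrals, and by the limit $\eta\to0$ wherever it exists. This completes the proof of Eq. (5).

The same argument applied to ${\cal M}_{\rm eff}\in\mathfrak g$ gives Eq. (5) for $n=0$. We have held the pion momenta fixed. If kinematic factors are also expanded in the difference of the external baryon masses, each power is a commutator with ${\cal M}_{\rm eff}$, which does not raise the order in $N$.

We turn to baryons with $J\sim{\cal O}(1)$, in the quark representation and the flavor symmetry limit. Consider an $L$-loop diagram with $r$ insertions of ${\cal M}_{\rm hyperfine}$, $n_B$ baryon-meson vertices and $n_M$ mesonic vertices. Then $L=n_I-n_M$. Counting line ends gives $n_B+2n_M\le n+2n_I$, or $n_B\le n+2L$.

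Each vertex changes the spin by a bounded amount, so each mass insertion is ${\cal O}(1/N)$. Every ordering is therefore at most of order $N^{n_B-L-r-n/2}$. Combining this with Eq. (5),

$$
\langle B'|{\cal A}_\Gamma|B\rangle={\cal O}\!\left(N^{\,1-n/2-\max(\ell,\ r-n-L+1)}\right). \tag{17}
$$

Through relative order $1/N^k$, one needs only the graphs with

$$
\ell\le k,\qquad r\le n+L-1+k . \tag{18}
$$

For $L=k=0$ and $n=2,3$, this gives the values $r\le1$ and $r\le2$ found in Ref. [6].

Finally, we show that the term with $r=n+L-1$ survives at order $N^{1-n/2}$ for every $n\ge2$ and $L\ge0$. We use the two-flavor interaction (12). Other vertices of the chiral Lagrangian cannot cancel this term, because they give fewer than $n+2L$ powers of $a_1$.

In Eq. (14), multiply $m_2$ by $\rho$, and divide $g^2$, $h_{\rm ext}$, $s$ and $\iota$ by $\rho$. The only change is a factor $\rho^{-2}$ in front of the last bracket. The coefficient of $m_2^rg^{2L}\lambda_S$ in $y$ scales as $\rho^{r-L-|S|}$, where $S$ is a set of external pions. The terms with $r=L+|S|$ therefore solve Eq. (14) with that bracket omitted.

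The amplitude is linear in each $h_\alpha$, so we may test it with the complex choice $h_\alpha^{ia}=\gamma^{-1}(1,i,0)^i\,\delta^{a1}$ for all $\alpha$. The solution has $y=\gamma R(\theta)$, with $R$ a rotation about the third axis, and $s$ along that axis. Then $h_\alpha^{ia}y^{ia}=e^{i\theta}$, and Eq. (14) reduces to

$$
\frac{\ddot\theta}{2m_2}=-i\Big(\sum_{\alpha<n}\lambda_\alpha\Big)e^{i\theta}+\frac{g^2}{8}\Big[\cos\theta\,D(\Omega)\sin\theta-\sin\theta\,D(\Omega)\cos\theta\Big]. \tag{19}
$$

At low energy $D(\omega)=D(0)+D_2\omega^2+{\cal O}(\omega^4)$, with $D_2>0$. The square bracket then equals $-D_2\ddot\theta$ plus terms with at least four time derivatives.

Scale all external energies by $\xi\to0$. By induction on $|S|$, the coefficient of $\lambda_S$ in $\theta$ is ${\cal O}(\xi^{-2|S|})$, and the higher-derivative terms change it only at relative order $\xi^2$. The leading coefficients of $u=i\theta$ thus obey

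$$
u_S=-\frac{1}{{\cal I}\,\omega_S^2}\sum_{\alpha\in S}(e^u)_{S\setminus\alpha},\qquad{\cal I}=\frac1{2m_2}+\frac{g^2D_2}{8}. \tag{20}
$$

For real energies, a second induction shows that $(e^u)_S$ equals $(-1/{\cal I})^{|S|}$ times a positive number independent of the couplings.

The amplitude is proportional to $(e^u)_{\{1,\dots,n-1\}}$, and hence to

$$
{\cal I}^{-(n-1)}=(2m_2)^{n-1}\sum_{L\ge0}\binom{n+L-2}{L}\left(-\frac{m_2g^2D_2}{4}\right)^L . \tag{21}
$$

No term of this series vanishes. At each order the full coefficient tensor is a polynomial in $1/\omega_S$ and $D(\omega_S)$, and is analytic when all ${\rm Im}\,\omega_\alpha<0$. Since it is not identically zero, its boundary value cannot vanish on an open set of physical energies. This proves the claim.

## IV. Conclusions

The commutator conditions that make baryon-pion tree amplitudes consistent at large $N_c$ also make every loop order consistent. The cancellations occur separately for each meson graph, before the momentum integrals are done. Loops of meson lines cost a factor $1/N_c$ each, while loops through the baryon line need not cost anything. For low spins in the flavor symmetry limit, the leading $L$-loop amplitude is a polynomial of degree at most $n+L-1$ in the hyperfine splitting, and this degree is attained.

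The proof applies unchanged to several static baryons, since tensor products of ${\cal B}$ satisfy Eq. (2). In that case ${\cal M}_{\rm eff}$ is the energy-independent potential, and each meson graph contributes $N_c^{1-\ell}$ times a polynomial in $1/N_c$ and the generators divided by $N_c$. This is the Kaplan–Manohar scaling [17]. Cohen [18] proposed that it holds for energy-independent multimeson-exchange potentials and checked one class of three-meson graphs. Equation (5) establishes it for any number of exchanges in the static limit.

Our results hold order by order in the vertices and mass splittings, with a regulator independent of $N_c$. We have not addressed convergence of these series, baryon recoil, massless pions, or energies at which a partial sum vanishes.

## Appendix

We prove Eqs. (9) and (10) under the assumption (8). All series terminate because $\lambda_v^2=0$. By the Baker–Campbell–Hausdorff formula, $\exp\mathfrak g$ is a group.

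*Normal form.* Consider a term $\lambda_SBw$, with $w$ a normal-ordered monomial. Call it removable in each of three cases:

- $w\ne1$ contains only creation operators;
- $w\neq1$ contains only annihilation operators;
- $w=1$ and $S$ is open.

The derivation $\delta=[H_0,\,\cdot\,]-\Omega$ multiplies such a term by $\sum E_e-\omega_S$, by $-\sum E_e-\omega_S$ or by $-\omega_S$, respectively. The first two numbers have nonzero imaginary part, and the third is nonzero by assumption.

For $z\in\mathfrak g$,

$$
e^{-z}(H_0+V)e^z-e^{-z}(\Omega e^z)=H_0+V',\qquad V'=e^{-{\rm ad}\,z}V+\frac{1-e^{-{\rm ad}\,z}}{{\rm ad}\,z}\,\delta z\ \in\mathfrak g . \tag{A1}
$$

Suppose that the removable terms of $V$ have degree at least $k$ in the $\lambda_v$. Choose $z$ of degree $k$ so that $\delta z$ cancels those of degree $k$. The removable terms of $V'$ then have degree greater than $k$. After finitely many steps we obtain $W\in\exp\mathfrak g$ with

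$$
W^{-1}HW-W^{-1}(\Omega W)=\widetilde H=H_0+M'+Q' . \tag{A2}
$$

Here $M'\in\mathfrak g$ contains no oscillators and only closed sets. Every term of $Q'$ contains both a creation and an annihilation operator, so $Q'|0\rangle=0=\langle0|Q'$.

*Residues.* Put $F=W\widetilde F$ and $F'=\widetilde F'W^{-1}$. Equation (6) becomes

$$
(E+\Omega-\widetilde H)\widetilde F=W^{-1}|0\rangle,\qquad\widetilde F'(E'-\widetilde H)-\Omega\widetilde F'=\langle0|W .
$$

The operator $\widetilde H$ commutes with $|0\rangle\langle0|$. Take the radius of the contour smaller than $\eta$ and smaller than every nonzero $|\omega_S|$.

The part of $\widetilde F$ that contains mesons has only denominators $E+\omega_S-\sum E_e$ with a nonempty sum. It has no pole inside the contour. The vacuum part is

$$
\langle0|\widetilde F=(E+\Omega-M')^{-1}\langle0|W^{-1}|0\rangle .
$$

Since $M'$ involves only closed sets, the open terms of $\langle0|W^{-1}|0\rangle$ produce poles only at $E=-\omega_S$, outside the contour. The closed terms give $(E-M')^{-1}K'$, where $K'=\langle0|W_{\rm cl}^{-1}|0\rangle$.

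The same reasoning applies to $\widetilde F'$, with $K=\langle0|W_{\rm cl}|0\rangle$. Using $\oint(E-M')^{-1}=1$ and $\oint E(E-M')^{-1}=M'$, we find

$$
\oint F=W|0\rangle K',\qquad\oint F'=K\langle0|W^{-1},\qquad Z=KK',\qquad\oint E\langle0|F_{\rm cl}=KM'K' . \tag{A3}
$$

*Wavefunction factors.* Decompose $\mathfrak g=\mathfrak g^+\oplus\mathfrak g^0\oplus\mathfrak g^-$. Terms in $\mathfrak g^0$ have no oscillators, those in $\mathfrak g^+$ have only creation operators, and those in $\mathfrak g^-$ have at least one annihilation operator. Every $Y\in\exp\mathfrak g$ can be written

$$
Y=e^{z_+}e^{z_0}e^{z_-},\qquad z_\pm\in\mathfrak g^\pm,\quad z_0\in\mathfrak g^0 . \tag{A4}
$$

To see this, suppose that the logarithms of the two sides agree below degree $k$. Their difference in degree $k$ lies in $\mathfrak g$. Adding its three parts to $z_+$, $z_0$ and $z_-$ makes them agree through degree $k$.

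Because $\langle0|z_+=0=z_-|0\rangle$, Eq. (A4) gives $\langle0|Y|0\rangle=e^{z_0}$. The space $\mathfrak g^0$ is a Lie subalgebra. Hence $K$, $K'$, $Z$ and $Z^{-1/2}$ all lie in the group $\exp\mathfrak g^0$, and so does

$$
{\cal R}=K'Z^{-1/2},\qquad{\cal R}^{-1}=Z^{-1/2}K .
$$

Set $U=W{\cal R}\in\exp\mathfrak g$. Inserting Eq. (A3) into Eq. (7) gives Eq. (9), together with ${\cal M}_{\rm eff}={\cal R}^{-1}M'{\cal R}\in\mathfrak g$. The operator ${\cal R}$ contains no oscillators and satisfies $\Omega{\cal R}=0$. Conjugating Eq. (A2) by ${\cal R}$ therefore gives Eq. (10), with $Q={\cal R}^{-1}Q'{\cal R}$.
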